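\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\ub}[1]{\underline{#1}}

\begin{document}

\title{A Short Count of the States Needed to Test Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the Problem}

A deterministic finite automaton (DFA) can decide whether a base-$b$ numeral represents a multiple of $k$ by carrying a remainder from one digit to the next. This takes $k$ states, which is often more than necessary: three states suffice to recognize the decimal multiples of $4$. What is the least number $f_b(k)$ of states that will do?

Throughout, $b\ge2$ and $k\ge1$. Strings over the digits $0,\ldots,b-1$ are read from the most significant digit, and leading zeros are allowed. A string $w$ has length $|w|$ and value $\overline w$; the empty string has value $0$.

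Alexeev \cite{alexeev} found a formula for $f_b(k)$. His proof sorts the residues modulo $k$ by the shortest suffix that leads to acceptance, up to a cutoff length, and groups the leftover residues separately. It then establishes three claims about this partition. One compares it with the states of the minimal DFA, one shows that no block is empty if the cutoff is small enough, and one shows that no two leftover blocks merge if the cutoff is large enough. Sutner \cite{sutner} returned to the problem and considered other numeration systems as well; as I recall it, his treatment of base $b$ also rests on shortest accepted suffixes. Later work covers linear numeration systems \cite{crrw} and multiples of the Thue--Morse set \cite{ccm}.

This note proves Alexeev's theorem in full without constructing the states. We discard the suffixes one length at a time, and a single count, valid at every length, tells how many classes are lost. The count involves no cutoff and gives the formula term by term. I have not seen this argument elsewhere. Its ingredients have precedents: the congruences we use, and the even spacing of their solutions, appear in \cite{alexeev}, and comparing states on suffixes of restricted length goes back to Moore \cite{moore}, who bounds the length from above where we bound it from below.

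\section{An Instructive Pattern}
\label{pattern}

Say that a suffix $w$ \emph{completes} a string $u$ if $k$ divides $\overline{uw}$. Put two strings in the same class when they are completed by the same suffixes \emph{of length at least $\alpha$}, and let $N_\alpha$ be the number of classes.

By the Myhill--Nerode Theorem \cite[Theorems 3.9 and 3.10]{hu}, the minimal DFA for a regular language $L$ has one state for each distinct set $\{w: uw\in L\}$. Thus $N_0=f_b(k)$. As $\alpha$ grows, the classes merge.

\begin{example}
For $b=6$ and $k=16$, the counts are as follows.
\begin{center}
\begin{tabular}{|r|r|r|r|r|r|}
\hline
$\alpha$                & 0 & 1 & 2 & 3 & 4 \\ \hline
$N_\alpha$              & 8 & 7 & 4 & 2 & 1 \\ \hline
$N_\alpha-N_{\alpha+1}$ & 1 & 3 & 2 & 1 & 0 \\ \hline
\end{tabular}
\end{center}
The last row is the termwise minimum of $1,3,9,27,81$ and $8,4,2,1,0$.
\end{example}

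We shall see that the loss $N_\alpha-N_{\alpha+1}$ is always such a minimum, because it counts the nonnegative integers lying below two bounds at once.

\section{Main Result}

Set
\[
g_\alpha=\gcd(k,b^\alpha),\qquad
h_\alpha=\frac{k}{g_\alpha},\qquad
s_\alpha=\frac{b^\alpha}{g_\alpha}.
\]
The positive integers $h_\alpha$ are nonincreasing, so they settle at a value $h_\infty$.

\begin{theorem}[Alexeev]
\label{main}
Let $A_0$ be the least $\alpha\ge0$ for which $h_\alpha-h_{\alpha+1}<s_\alpha$. Then
\begin{align*}
f_b(k)
&=h_\infty+\sum_{\alpha=0}^{\infty}\min\{s_\alpha,\;h_\alpha-h_{\alpha+1}\}\\
&=\min_{A\ge0}\Bigl\{h_A+\sum_{\alpha=0}^{A-1}s_\alpha\Bigr\}\\
&=h_{A_0}+\sum_{\alpha=0}^{A_0-1}s_\alpha .
\end{align*}
\end{theorem}

\begin{remarks}
In the notation $\lambda(x,y)=x/\gcd(x,y)$ of \cite{alexeev}, we have $h_\alpha=\lambda(k,b^\alpha)$ and $s_\alpha=\lambda(b^\alpha,k)$.

Since $h_\alpha-h_{\alpha+1}$ is eventually $0$ while $s_\alpha\ge1$, the number $A_0$ exists and the series has only finitely many nonzero terms.
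\end{remarks}

\section{A Corollary to the Main Result}

The first expression also says how many of the $k$ remainders can be spared. The last assertion below is from \cite{alexeev}.

\begin{corollary}
We have
\[
k-f_b(k)=\sum_{\alpha=0}^\infty\max\{0,\;h_\alpha-h_{\alpha+1}-s_\alpha\}.
\]
In particular, $f_b(k)=k$ exactly when $\gcd(k,b)=1$ or $k=2$.
\end{corollary}

\begin{proof}
Subtract the first expression from $k=h_\infty+\sum_\alpha(h_\alpha-h_{\alpha+1})$. If $\gcd(k,b)=1$ or $k=2$, every $h_\alpha-h_{\alpha+1}$ is at most $1$, so every term vanishes. Otherwise $h_0-h_1\ge k/2>1=s_0$, and the first term is positive.
\end{proof}

\section{Proof of the Main Result}

Congruences are modulo $k$ unless another modulus is shown. The multiples of $b^\alpha$ modulo $k$ form a cyclic group of order $h_\alpha$, which we list by least residues:
\[
H_\alpha=\{jg_\alpha: 0\le j<h_\alpha\}.
\]
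Multiplication by $b$ maps $H_\alpha$ onto its subgroup $H_{\alpha+1}$.

We first reconcile the three expressions, by monotonicity and telescoping as in \cite{alexeev}.

\begin{lemma}
\label{agree}
The three expressions in Theorem~\ref{main} have the same value.
\end{lemma}

\begin{proof}
The numbers $s_\alpha=\operatorname{lcm}(k,b^\alpha)/k$ are nondecreasing. The numbers $d_\alpha=h_\alpha-h_{\alpha+1}$ are nonincreasing, since each element of $H_{\alpha+1}\setminus H_{\alpha+2}$ is $b$ times an element of $H_\alpha\setminus H_{\alpha+1}$. Hence $s_\alpha\le d_\alpha$ for $\alpha<A_0$, and $d_\alpha<s_\alpha$ for $\alpha\ge A_0$. It follows that
\[
h_A+\sum_{\alpha<A}s_\alpha
=h_\infty+\sum_{\alpha<A}s_\alpha+\sum_{\alpha\ge A}d_\alpha
\ge h_\infty+\sum_{\alpha\ge0}\min\{s_\alpha,d_\alpha\}
\]
for every $A\ge0$, with equality at $A=A_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
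We compute the numbers $N_\alpha$ of Section~\ref{pattern}.

\begin{definition}
For a residue $x$ modulo $k$, let
\[
L_\alpha(x)=\{w: |w|\ge\alpha \text{ and } \overline w\equiv b^{|w|-\alpha}x\}.
\]
\end{definition}

Since $\overline{uw}=b^{|w|}\overline u+\overline w$, the suffixes of length at least $\alpha$ that complete $u$ form the set $L_\alpha(-b^\alpha\overline u)$. So $N_\alpha$ is the number of distinct sets $L_\alpha(x)$ with $x\in H_\alpha$. We need two observations about $x,y\in H_\alpha$.

\begin{enumerate}
\item[(a)] \emph{If $x\ge b^\alpha$, then $L_\alpha(x)=L_{\alpha+1}(bx)$.}

By definition, the two sets can differ only in strings of length $\alpha$. Such a string has value less than $b^\alpha\le x<k$, so it belongs to neither.

\item[(b)] \emph{If $x<b^\alpha$, then $L_\alpha(x)=L_\alpha(y)$ forces $x=y$, and $L_{\alpha+1}(bx)=L_{\alpha+1}(by)$ forces $bx\equiv by$.}

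Write $x$ as a string $w$ of $\alpha$ digits. Then $w\in L_\alpha(y)$ if and only if $x\equiv y$, and $w0\in L_{\alpha+1}(by)$ if and only if $bx\equiv by$.
\end{enumerate}

For large $\alpha$, every $x\in H_\alpha$ is less than $b^\alpha$, and (b) gives $N_\alpha=h_\alpha=h_\infty$. As $N_0=f_b(k)$, the first expression will follow by summing the identity
\begin{equation}
\label{loss}
N_\alpha-N_{\alpha+1}=\min\{s_\alpha,\;h_\alpha-h_{\alpha+1}\}.\tag{$*$}
\end{equation}

To prove \eqref{loss}, form a table with two rows and with columns $j=0,\ldots,h_\alpha-1$. In column $j$, put $L_\alpha(x)$ above $L_{\alpha+1}(bx)$, where $x=jg_\alpha$. The top row has $N_\alpha$ distinct entries, and the bottom row has $N_{\alpha+1}$. Count the distinct entries of each row by \emph{marking the rightmost occurrence of each}.

If $j\ge s_\alpha$, then $x\ge b^\alpha$. By (a), the rows agree from column $j$ onward, so this column has both entries marked or neither.

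If $j<s_\alpha$, then $x<b^\alpha$. By (b), the top entry occurs only once and is marked, while the bottom entry occurs in exactly those columns $i$ with $i\,bg_\alpha\equiv j\,bg_\alpha$. Because $bg_\alpha$ generates $H_{\alpha+1}$, this condition says that $i\equiv j\pmod{h_{\alpha+1}}$. So the bottom entry is unmarked if and only if $j+h_{\alpha+1}<h_\alpha$.

Therefore $N_\alpha-N_{\alpha+1}$ is the number of $j\ge0$ with both $j<s_\alpha$ and $j<h_\alpha-h_{\alpha+1}$. This is \eqref{loss}, and Lemma~\ref{agree} supplies the other two expressions.
\end{proof}

\begin{example}
Here is the table for $b=6$, $k=16$ and $\alpha=1$, where $s_1=3$, $h_1=8$ and $h_2=4$. The marked entries are underlined.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|c|c|c||c|c|c|c|c|}
\hline
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
$x$ & 0 & 2 & 4 & 6 & 8 & 10 & 12 & 14 \\ \hline
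$L_1(x)$ & $\ub{L_1(0)}$ & $\ub{L_1(2)}$ & $\ub{L_1(4)}$ & $L_2(4)$
 & $\ub{L_2(0)}$ & $\ub{L_2(12)}$ & $\ub{L_2(8)}$ & $\ub{L_2(4)}$ \\ \hline
$L_2(6x)$ & $L_2(0)$ & $L_2(12)$ & $L_2(8)$ & $L_2(4)$
 & $\ub{L_2(0)}$ & $\ub{L_2(12)}$ & $\ub{L_2(8)}$ & $\ub{L_2(4)}$ \\ \hline
\end{tabular}
\end{center}
The rows carry $N_1=7$ and $N_2=4$ marks, a difference of $\min\{3,\,8-4\}$.
\end{example}

\end{document}
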